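\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Cla}[Thm]{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathbf M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sM}{\mathscr M}
\newcommand{\frT}{\mathfrak T}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
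\DeclareMathOperator{\spine}{spine}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title[A short proof of generic regularity in dimension 11]{A short proof of generic regularity for minimizing hypersurfaces in dimension 11}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chodosh, Mantoulidis, Schulze and Wang showed that a generic area-minimizing hypersurface is smooth in ambient dimension $n+1\le 11$, and has a singular set of dimension at most $n-10-\epsilon_n$ in higher dimensions. We give a short proof, both for the Plateau problem and in integral homology. The borderline singularities are handled with an explicit barrier and ordinary harmonic functions. No integral non-concentration estimate, frequency function or uniqueness of tangent cones is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

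\section{Introduction}

Let $\Gamma\subset\RR^{n+1}$ be a smooth closed oriented submanifold of codimension two. An integral current of least area spanning $\Gamma$ is smooth outside a closed set of dimension at most $n-7$, and singularities do occur from $\RR^8$ on \cite{BDG}. One may hope to remove them by moving $\Gamma$ slightly or, when area is minimized in a homology class, by changing the metric slightly.

Hardt and Simon \cite{HS85} did this in $\RR^8$, and Smale \cite{Smale} in $8$-manifolds. Chodosh, Mantoulidis and Schulze reached ambient dimension $10$ \cite{CMS26} and lowered the generic dimension of the singular set below $n-9$ \cite{CMS24}. Together with Wang \cite{CMSW}, they then reached dimension $11$ and the bound $n-10-\epsilon_n$. This paper gives a simpler proof of the two main theorems of \cite{CMSW}. It uses no result from that paper.

\subsection{Overview of the ideas}

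A one-sided perturbation produces disjoint minimizers $\Sigma_t$, which we call leaves. Consider a ball in which they resemble a cone with a $k$-dimensional spine. Their singular points lie in about $\theta^{-k}$ balls that are smaller by a factor $\theta$. Positive Jacobi fields on the cone grow like $r^{-\alpha}$ toward the spine, so each smaller ball accommodates a range of $t$ that is shorter by a factor $\theta^{1+\alpha}$. This leads to the generic dimension bound $k-1-\alpha$. The bound is less than $n-10$ except for two cones, the products of $\RR^{n-7}$ with the cones over $S^3\times S^3$ and $S^2\times S^4$. For these, $\alpha=2$ and the bound equals $n-10$.

In \cite{CMSW}, points modeled on these cones are divided into two classes by a frequency function, built on Simon's $L^2$ non-concentration estimate, and each class is estimated separately. We replace this analysis by three observations.
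\begin{enumerate}
\item The distance to such a cone can be measured by the supremum of an explicit function $|F|\approx r^{5/2}\dist$, whose nonzero level sets are strictly mean convex. Non-concentration then follows from the maximum principle at a single point, in any background metric.
\item On these two cones the relevant Fourier modes of a Jacobi field are ordinary harmonic functions. Modulo rigid motions, the only obstruction to decay is a harmonic function $h$ on $\RR^3\times\RR^{n-7}$.
\item There is no need to classify points. We use one excess for all leaves that are singular in a given set, and show that it decays \emph{on average} over the smaller balls. A single quantity then decreases under subdivision, whatever the cone.
\end{enumerate}

\subsection{The main theorems}

Dimension always means Hausdorff dimension. The regularity we seek for a minimizer $T$ is
\begin{equation}\label{eq:goal}
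\sing T=\emptyset\ \text{ if } n+1\le 11,\qquad \dim\sing T\le n-10-\epsilon_n\ \text{ if } n+1\ge 12,
\end{equation}
where $\epsilon_n>0$ depends only on $n$.

\begin{Thm}[{\cite[Theorem 1.1]{CMSW}}]\label{thm:plateau}
Every smooth closed oriented $(n-1)$-dimensional submanifold $\Gamma\subset\RR^{n+1}$ has arbitrarily $C^\infty$-small perturbations $\Gamma'$ with the following property. Each minimizing integral current $T$ with $\partial T=\cur{\Gamma'}$ equals $\cur\Sigma$ for a smooth precompact oriented hypersurface with $\partial\Sigma=\Gamma'$, and $\sing T=\bar\Sigma\setminus\Sigma$ satisfies \eqref{eq:goal}.
\end{Thm}

\begin{Thm}[{\cite[Theorem 1.2]{CMSW}}]\label{thm:homology}
Let $(N^{n+1},g)$ be a closed oriented Riemannian manifold and $0\ne\mathfrak a\in H_n(N;\ZZ)$. Then $g$ has arbitrarily $C^\infty$-small perturbations $g'$ with the following property. Each $g'$-minimizing integral current $T\in\mathfrak a$ is a finite sum of integer multiples of disjoint smooth precompact oriented hypersurfaces without boundary, and satisfies \eqref{eq:goal}.
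\end{Thm}

For $n\le6$ there are no singularities and both statements are known, so we assume $n\ge7$.

\subsection{The technical ingredient}

We say that $\Sigma$ has \emph{regularity scale at least $\sigma$} at $p$ if $\Sigma\cap B_\sigma(p)$ is smooth and has second fundamental form bounded by $1/\sigma$.

\begin{Thm}\label{thm:family}
Let $I\subset\RR$ be any set, and let $(\Sigma_t)_{t\in I}$ be pairwise disjoint minimizing boundaries in a Riemannian manifold $(M^{n+1},g)$. Suppose that for every compact $K\subset M$ and $\sigma>0$ there is $c>0$ such that
\begin{equation}\label{eq:ND}
\dist(p,\Sigma_s)\ge c|s-t|
\end{equation}
whenever $s,t\in I$ and $\Sigma_t$ has regularity scale at least $\sigma$ at $p\in\Sigma_t\cap K$. Then $\Sigma_t$ satisfies \eqref{eq:goal} for all $t\in I$ outside a Lebesgue null set.
\end{Thm}

Condition \eqref{eq:ND} is weaker than the Lipschitz condition on $t$ in \cite[Corollary 1.6]{CMSW}, and easier to verify. Our $\epsilon_n$ comes from a compactness argument. We do not recover the formula for it in terms of spectral gaps given in \cite[Theorem 1.4]{CMSW}; Theorems \ref{thm:plateau} and \ref{thm:homology} do not involve that formula.

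\subsection{Relation to earlier work}

The scheme of disjoint leaves, cone splitting and a Sard-type covering is that of \cite{CMS26,CMS24}; compare \cite{FRS}. From \cite{CMSW} we take the identification of the two borderline cones, and the insight that a cubic term in the Jacobi field confines nearby singular points to a hyperplane of the spine. The shape of the conformal factor in Section \ref{sec:homology} also follows that paper.

The function $F$ is the subcalibration that Liu \cite{Liu} used for the cone over $S^2\times S^4$; see also \cite{Davini,DP}. Barriers were used to prove non-concentration by Sz\'ekelyhidi \cite{Sz} and Edelen--Sz\'ekelyhidi \cite{ES}. Their barriers are built from the Hardt--Simon foliation and work at the critical weight $r^2$. Giving up that weight is what makes the argument here short. The separation of variables in Lemma \ref{lem:linear} goes back to Simon \cite{Simon94,Simon21}, and Lemma \ref{lem:nogrowth} is a variant of his three-annulus argument.

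\section{Preliminaries and notation}

Constants $c,C>0$ depend only on $n$ unless we say otherwise. Subsequences are not relabeled. Cones have their vertex at the origin, and the \emph{spine} of a cone is the space of translations preserving it.

We identify a minimizing boundary with its support $\Sigma=\reg\Sigma\cup\sing\Sigma$, and use the standard theory \cite{SimonGMT} freely. In particular, minimizing boundaries for converging metrics subconverge as currents, as varifolds and in local Hausdorff distance. The convergence is smooth, with multiplicity one, near regular points of the limit. A point at which $\Sigma$ is touched from one side by a smooth hypersurface is regular. The difference of two minimal graphs solves a linear elliptic equation, so the Harnack inequality applies to it when the graphs are disjoint.

\begin{Thm}[Simon \cite{Simon87}]\label{thm:smp}
Let $T,T'$ be minimizing integral $n$-currents without boundary in a Riemannian $(n+1)$-manifold. If their regular parts are disjoint, so are their supports. If $\spt T$ is connected, so is $\reg T$.
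\end{Thm}

\begin{Cor}\label{cor:smp}
Suppose that two minimizing boundaries $\Sigma,\Sigma'$ bound nested sets, or are limits of disjoint pairs of minimizing boundaries. If they meet at a point, their connected components through that point coincide.
\end{Cor}
\begin{proof}
Near a common regular point they are ordered graphs, and hence agree. The singular sets are too small to disconnect the regular parts. So the two components either coincide or have disjoint regular parts, and Theorem \ref{thm:smp} excludes the latter.
\end{proof}

\begin{Thm}[Zhu \cite{Zhu}]\label{thm:zhu}
Let $\cL$ be the regular part of the link of a nonflat minimizing cone $\cC_\circ\subset\RR^{m+1}$. The infimum of the Dirichlet eigenvalues of $-\Delta_\cL-|A_\cL|^2$ on domains $\Omega\Subset\cL$ is at most $1-m$. Equality holds only if $\cC_\circ$ is a rotation of
\[
\cC_{a,b}=\{(x_1,x_2)\in\RR^{a+1}\times\RR^{b+1}:\ b|x_1|^2=a|x_2|^2\},\qquad a+b=m-1.
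\]
\end{Thm}

The cone $\cC_{1,5}$ is not minimizing \cite{Simoes}. We call the rotations of $\cC_{3,3}\times\RR^{n-7}$ and $\cC_{2,4}\times\RR^{n-7}$ the \emph{borderline cones}.

\section{Jacobi fields on cylindrical hypercones}

After a rotation, a nonflat minimizing cone is $\cC=\cC_\circ\times\RR^k$, where $\RR^k$ is the spine and $\cC_\circ\subset\RR^{m+1}$ with $m=n-k\ge7$. We write points as $z=(x,y)$, with $r=|x|$ and $x=r\omega$. The Jacobi operator on $\reg\cC$ is
\[
L=\partial_r^2+\tfrac{m-1}{r}\partial_r+r^{-2}(\Delta_\cL+|A_\cL|^2)+\Delta_y .
\]

\subsection{Positive Jacobi fields}

The following is a version of Simon's decay estimate \cite{Simon08}; see also \cite{Wang,CMS26}.

\begin{Lem}\label{lem:growth}
Each nonflat minimizing cone $\cC$ has an exponent $\alpha>1$ with these properties.
\begin{enumerate}
\item[(i)] If $\cC$ is borderline then $\alpha=2$. Otherwise $n-9+\alpha>k$.
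\item[(ii)] For each compact $K\subset\reg\cC$ there is $c=c(\cC,K)>0$ such that
\[
\inf_{y_0+\theta K}u\ge c\,\theta^{-\alpha}\sup_K u
\]
for all positive Jacobi fields $u$ on $\reg\cC$, all $y_0\in\spine\cC\cap\bar B_1$ and all $\theta\in(0,1)$.
\end{enumerate}
\end{Lem}
\begin{proof}
We choose $\alpha<(m-2)/2$ and a smooth domain $\Omega\Subset\cL$ whose first Dirichlet eigenvalue is at most $\alpha^2-(m-2)\alpha$. For a borderline cone take $\alpha=2$ and $\Omega=\cL$. Otherwise Theorem \ref{thm:zhu} lets us take $\alpha$ slightly larger than $2$ if $m=7$, and slightly larger than $1$ if $m\ge8$. This gives (i).

Let $\varphi>0$ be the first eigenfunction on $\Omega$. For $\tau>0$ put
\[
\chi=1+(k+1)r^2-|y|^2+\tau\log r,\qquad \psi=r^{-\alpha}\varphi\chi .
\]
Where $\varphi$ and $\chi$ are positive,
\[
L\psi\ge r^{-\alpha}\varphi\,\big(\partial_r^2+\tfrac{m-1-2\alpha}{r}\partial_r+\Delta_y\big)\chi>0 .
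\]
The set $\{\omega\in\bar\Omega,\ r\le1,\ \chi\ge0\}$ is compact in $\reg\cC$, so the maximum of $\psi/u$ on it is attained where $r=1$. Fix $z_0=(\omega_0,0)$ with $\omega_0\in\Omega$. Since $\reg\cC$ is connected, the Harnack inequality bounds this maximum by $C(\cC)/u(z_0)$. Letting $\tau\to0$ gives $u(\theta z_0)\ge c(\cC)\theta^{-\alpha}u(z_0)$. Apply this to $u(y_0+\cdot)$ and use the Harnack inequality at the scales $1$ and $\theta$ to get (ii).
\end{proof}

\subsection{The barrier}

For the rest of this section $k=n-7$ and $\cQ=\cC_{a,b}\times\RR^k$, with $(a,b)=(3,3)$ or $(2,4)$. Define
\begin{equation}\label{eq:F}
F=c_0\,\big(b|x_1|^2-a|x_2|^2\big)\max\{b|x_1|^2,\,a|x_2|^2\}^{3/4}.
\end{equation}
This function is $C^1$ on $\RR^{n+1}$, is homogeneous of degree $7/2$, and vanishes exactly on $\cQ$. Choose $c_0>0$ so that $\nabla F=r^{5/2}\nu$ on $\cQ$, with $\nu$ a unit normal. Off $\cQ$ it is smooth, with $|\nabla F|\ge cr^{5/2}$ and $|D^2F|\le Cr^{3/2}$.

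\begin{Lem}\label{lem:barrier}
On $\{F>0\}$ we have $\tr_{\nabla F^\perp}D^2F\ge cF/r^2$. The same holds with $-F$ in place of $F$.
\end{Lem}
\begin{proof}
Put $s=|x_1|$ and $t=|x_2|$. Up to a positive factor, $F=s^{3/2}(bs^2-at^2)$ on $\{F>0\}$. By homogeneity we may compute at $s=1$. With $v=1-at^2/b\in(0,1]$ we have
\[
F=bv,\quad F_s=b(2+\tfrac32v),\quad F_t=-2at,\quad F_{ss}=b(8+\tfrac34v),\quad F_{st}=-3at,\quad F_{tt}=-2a .
\]
Using $F_t^2=4ab(1-v)$ and $a+b=6$, we find
\begin{align*}
|\nabla F|^2\tr_{\nabla F^\perp}D^2F
&=F_t^2F_{ss}-2F_sF_tF_{st}+F_s^2F_{tt}+(F_s^2+F_t^2)\big(aF_s+bF_t/t\big)\\
&=ab^2v\,\big(1+(\tfrac{21}2+9b-6a)v+\tfrac{27}8bv^2\big).
\end{align*}
All coefficients are positive when $a\le4$. For $-F$, interchange $a$ and $b$.
\end{proof}

\subsection{Jacobi fields on borderline cones}

The link is $\cL=S^a(\sqrt{a/6})\times S^b(\sqrt{b/6})$, and $|A_\cL|^2=6$. The eigenvalues of $-\Delta_\cL$ are
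\[
\tfrac6a\,i(i+a-1)+\tfrac6b\,l(l+b-1),\qquad i,l\ge0 .
\]
The first three are $0$, $6$ and $12$, and the others are at least $15$. The first three eigenspaces consist of the constants, the linear functions of $\omega=(\omega_1,\omega_2)$, and the bilinear functions of $\omega_1$ and $\omega_2$. The normal components $\langle X,\nu\rangle$ of Euclidean Killing fields $X$ are exactly the functions
\begin{equation}\label{eq:killing}
\psi_0(\omega)+\sum_{i=1}^k y_i\psi_i(\omega)+r\psi(\omega),
\end{equation}
with $\psi_0,\dots,\psi_k$ linear and $\psi$ bilinear. The three terms come from translations, from rotations mixing $x$ with $y$, and from rotations mixing $x_1$ with $x_2$. All have mean zero on $\cL$.

Call a Jacobi field $u$ on $\reg\cQ\cap B_1$ \emph{admissible} if $|u|\le r^{-5/2}$. Its \emph{profile} is
\[
h(r,y)=\frac{r^2}{|\cL|}\int_\cL u(r\omega,y)\,d\omega .
\]
We regard $h$ as a function on the unit ball of $\RR^3\times\RR^k$, radial in the first factor.

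\begin{Lem}\label{lem:linear}
Let $u$ be admissible, with profile $h$.
\begin{enumerate}
\item[(i)] The function $h$ is harmonic in $B_1$, and $\|h\|_{C^4(B_{7/8})}\le C$.
\item[(ii)] For each $y_0\in\RR^k$ with $|y_0|\le 3/4$ there is a Killing field $X$ such that
\[
|u-r^{-2}h-\langle X,\nu\rangle|\le C|z-y_0|^{5/4}\quad\text{for }|z-y_0|\le 1/10 .
\]
\item[(iii)] If $u'\ge u$ is admissible with profile $h'$, then $u'-u\le Cr^{-2}(h'-h)$ in $B_{7/8}$.
\end{enumerate}
\end{Lem}
\begin{proof}
For $\gamma=-2,0,1$, let $r^\gamma f(r,y)$ be the coefficient in $u$ of an eigenfunction with eigenvalue $6+\gamma(\gamma+5)=0,6,12$. Then
\[
f_{rr}+\tfrac{6+2\gamma}{r}f_r+\Delta_yf=0,\qquad |f|\le Cr^{-5/2-\gamma}.
\]
Thus $f$ is harmonic off $\{r=0\}$ in the unit ball of $\RR^{7+2\gamma}\times\RR^k$. It grows more slowly than the fundamental solution $r^{-5-2\gamma}$, so the singularity is removable. Since $\|f\|_{L^1}\le C$, its derivatives are bounded in $B_{7/8}$. The case $\gamma=-2$ is (i).

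Expand the coefficients at $y_0$, to first order for $\gamma=0$ and to order zero for $\gamma=1$. By symmetry there is no term linear in $r$ in these expansions. So these two modes of $u$ add up to a function of the form \eqref{eq:killing} plus $O(|z-y_0|^2)$.

Let $w$ be the sum of the remaining modes, and $\phi(r,y)=\|w(r\,\cdot,y)\|_{L^2(\cL)}\le Cr^{-5/2}$. Their eigenvalues are at least $15$. Hence, where $\phi>0$,
\[
P\phi:=\big(\partial_r^2+\tfrac6r\partial_r+\Delta_y-\tfrac9{r^2}\big)\phi\ge0 .
\]
Fix $|y_1|\le9/10$. We have
\[
P\big(r^{-5/2}|y-y_1|^4\big)=-\tfrac{61}{4}r^{-9/2}|y-y_1|^4+4(k+2)r^{-5/2}|y-y_1|^2\le Cr^{-1/2},
\]
as well as $Pr^{5/4}=-\frac{19}{16}r^{-3/4}$ and $Pr^{-3}<0$. So for a large constant $C'$, the function $\beta=r^{-5/2}|y-y_1|^4+C'r^{5/4}$ satisfies $P\beta\le0$ for $r\le1$. The maximum principle on $\{r^2+|y-y_1|^2<1/400\}$ gives $\phi\le C\beta+\tau r^{-3}$ for every $\tau>0$. Setting $y=y_1$, we obtain $\phi\le Cr^{5/4}$ in $B_{9/10}$. Interior estimates give $|w|\le Cr^{5/4}$ in $B_{7/8}$, which proves (ii).

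Part (iii) is the Harnack inequality for $u'-u$ at scale $r$.
\end{proof}

The gain at the borderline cones comes from the next lemma. The trivial bound for the sum in it is $C\theta^{-k}$.

\begin{Lem}\label{lem:count}
Let $0<\theta<1$, and let $y_1,\dots,y_N\in\RR^k\cap\bar B_{1/2}$ have mutual distances at least $\theta/4$. Let $h_1,\dots,h_N$ be profiles of admissible Jacobi fields. Suppose that any two of them are ordered, and that $h_i$, $Dh_i$ and $D^2h_i$ vanish at $y_i$. Then
\[
\sum_i|D^3h_i(y_i)|\le C\theta^{1/2-k}.
\]
\end{Lem}
\begin{proof}
Put $m_i=|D^3h_i(y_i)|\le C$. The harmonic function $h_i-h_l$ does not change sign, so
\[
|D^2h_i(y_l)|=|D^2(h_i-h_l)(y_l)|\le C|(h_i-h_l)(y_l)|=C|h_i(y_l)|\le C|y_l-y_i|^3 .
\]
Since $h_i$ is even in the $\RR^3$ variables, each nonzero third derivative at $y_i$ involves a $y$-direction. So some second derivative of $h_i$ has a $y$-gradient $v_i$ at $y_i$ with $|v_i|\ge cm_i$. Taylor's formula for that derivative gives
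\[
|\langle v_i,y_l-y_i\rangle|\le C|y_l-y_i|^2\quad\text{for all }l .
\]
Cover $\RR^k\cap\bar B_{1/2}$ by $C\theta^{-k/2}$ cubes of side $\sqrt\theta$. In a given cube choose the point $y_i$ with the largest $m_i$. If $m_i>0$, all points $y_l$ in the cube lie in a slab of width $C\theta/m_i$, so there are at most $C\theta^{(1-k)/2}/m_i$ of them. Each cube therefore contributes at most $C\theta^{(1-k)/2}$ to the sum.
\end{proof}

\section{Minimal hypersurfaces modeled on hypercones}

\subsection{Cells}

Theorem \ref{thm:family} is local and invariant under scaling of the metric. We may therefore assume that $M=B_2\subset\RR^{n+1}$ and $\|g-\bar g\|_{C^4}\le10^{-2}$, with $\bar g$ the Euclidean metric, and consider only singular points in $B_1$. If $q\in\Sigma_t$, we write $\frT(q)=t$ and $\Sigma^q=\Sigma_t$.

We magnify using the affine charts $\Phi_{p,\rho}(z)=\rho^{-1}g(p)^{1/2}(z-p)$. In such a chart, $\rho^{-2}g=\bar g+O(\rho)$ in $C^4$ on bounded sets. If $\Phi_{p,\rho}(q)\in B_1$, then
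\begin{equation}\label{eq:charts}
\Phi_{q,\theta\rho}=\theta^{-1}(\mathrm{id}+O(\rho))\big(\Phi_{p,\rho}-\Phi_{p,\rho}(q)\big),
\end{equation}
where the error is a linear map.

\begin{Def}
Let $0<\epsilon<1/10$. An \emph{$\epsilon$-cell} is a triple $\cA=(A,p,\rho)$, where $A\subset B_1$ is a set of singular points of leaves, $p\in A$ and $0<\rho\le\epsilon^2$, such that:
\begin{enumerate}
\item $\Phi_{p,\rho}(A)\subset B_{1/2}$;
\item for all $q\in A$ and $0<\tau\le\rho$, the set $\Phi_{q,\tau}(\Sigma^q)$ is within Hausdorff distance $\epsilon$, in $B_{1/\epsilon}$, of some nonflat minimizing cone.
\end{enumerate}
The \emph{leaves of $\cA$} are the $\Sigma^q$ with $q\in A$. A \emph{$\theta$-child} of $\cA$ is an $\epsilon$-cell $(A',q,\theta\rho)$ with $A'\subset A$.

A \emph{blow-up sequence} is a sequence of $\epsilon_j$-cells $\cA_j=(A_j,p_j,\rho_j)$ with $\epsilon_j\to0$. The metric and the family of leaves may depend on $j$. We view $\cA_j$ in the chart $\Phi_{p_j,\rho_j}$.
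\end{Def}

The next lemma is the cone splitting of \cite[Proposition 3.3]{CMS26}.

\begin{Lem}\label{lem:cone}
Every blow-up sequence has a subsequence and a nonflat minimizing cone $\cC$ such that, for every choice of $q_j\in A_j$, we have $\Sigma^{q_j}\to\cC$ and $\dist(q_j,\spine\cC)\to0$.
\end{Lem}
\begin{proof}
Arrange that $\Sigma^{p_j}\to\cC$. Along any further subsequence we may assume $q_j\to y$ and $\Sigma^{q_j}\to y+\cC'$, with $\cC'$ a minimizing cone. By Corollary \ref{cor:smp} and scaling, $\cC$ and $\tau y+\cC'$ are equal or disjoint for every $\tau>0$. Let $\tau\to0$. Since both cones contain the origin, the same corollary gives $\cC'=\cC$.

The height of $\tau y+\cC$ over $\cC$ is $\tau\langle y,\nu\rangle+o(\tau)$, so the Jacobi field $\langle y,\nu\rangle$ does not change sign. It is bounded, so by Lemma \ref{lem:growth} and the strong maximum principle it vanishes. Hence $y\in\spine\cC$.
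\end{proof}

We call $\cC$ the \emph{limit} of the sequence. For fixed $\theta$, any $\theta$-children of the $\cA_j$ form a blow-up sequence with the same limit.

\subsection{The excess}

Let $\mathscr G$ be the compact set of functions $F\circ J$, where $F$ is one of the two barriers \eqref{eq:F} and $J$ is a Euclidean isometry with $|J(0)|\le1$. The \emph{excess} of a cell is
\[
E(\cA)=\sqrt\rho+\min_{G\in\mathscr G}\ \sup\big\{|G(z)|:\ z\in B_1\cap\Phi_{p,\rho}(\Sigma^q),\ q\in A\big\}.
\]
It satisfies $\sqrt\rho\le E(\cA)\le C$. Along a blow-up sequence, $E(\cA_j)\to\min_G\sup_{\cC\cap B_1}|G|$, and this number vanishes exactly when $\cC$ is borderline. Consequently, for $\theta$-children $\cA_j'$,
\begin{equation}\label{eq:ratio}
E(\cA_j')/E(\cA_j)\to1\quad\text{if $\cC$ is not borderline.}
\end{equation}

For the rest of this subsection suppose that $\cC$ is borderline, and put $\lambda_j=E(\cA_j)\to0$. Let $F\circ J_j$ attain the minimum. After passing to a subsequence and translating along the spine, $F$ is fixed and $J_j$ converges to an orthogonal map taking $\cC$ to $\cQ$. We now use the charts $J_j\circ\Phi_{p_j,\rho_j}$. In them the metric is $\bar g+O(\lambda_j^2)$, and $|F|\le\lambda_j$ on every leaf of $\cA_j$ in $B_{1-o(1)}$.

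Take $q_j\in A_j$. Over compact subsets of $\reg\cQ\cap B_1$, the leaf $\Sigma^{q_j}$ is the graph of a function $u_j=O(\lambda_j)$. By elliptic estimates, along a subsequence $q_j\to y\in\RR^k\cap\bar B_{1/2}$ and $u_j/\lambda_j\to u$, where $u$ is an admissible Jacobi field. We call $(y,u)$ a \emph{linearization along $q_j$}. Two linearizations along the same subsequence are ordered, because their leaves are equal or disjoint.

\begin{Lem}[Non-concentration]\label{lem:nc}
Let $(y,u)$ be a linearization along $q_j$. Let $z_j\in\Sigma^{q_j}$ converge to $z_0\in B_{3/4}$, and let $X_j\to X$ be Killing fields. Then
\[
\lambda_j^{-1}F(e^{-\lambda_jX_j}z_j)\to r^{5/2}\big(u-\langle X,\nu\rangle\big)(z_0),
\]
where the right side is read as $0$ on the spine.
\end{Lem}
\begin{proof}
Since $F$ is $C^1$ and $\nabla F=r^{5/2}\nu$ on $\cQ$, it suffices to treat $X_j=0$. The claim is then clear unless $z_0$ is on the spine. Suppose that it is, and that $F(z_j)\ge3\delta\lambda_j$ for some $\delta>0$ along a subsequence. The other sign is symmetric.

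By Lemma \ref{lem:linear}, $r^{5/2}|u|\le\delta$ on a small ball $\bar B_\tau(z_0)$. Consider
\[
f_j=F-\lambda_j\tau^{-2}|z-z_0|^2 .
\]
On $\Sigma^{q_j}\cap\partial B_\tau(z_0)$ we have $f_j\le0$, while $f_j(z_j)\ge2\delta\lambda_j$ for large $j$. So the maximum of $f_j$ on $\Sigma^{q_j}\cap\bar B_\tau(z_0)$ is attained at an interior point $\zeta_j$, with $F(\zeta_j)\ge2\delta\lambda_j$. By the choice of $\tau$, we must have $r_j:=r(\zeta_j)\to0$.

In the following, constants may depend on $\delta$ and $\tau$. We have $\lambda_j\le Cr_j^{7/2}$, while $|\nabla F(\zeta_j)|\ge cr_j^{5/2}$. Hence $\nabla f_j(\zeta_j)\ne0$, and its angle with $\nabla F(\zeta_j)$ is $O(\lambda_jr_j^{-5/2})$. The leaf is touched at $\zeta_j$ by a smooth level set of $f_j$, so it is regular there, with tangent plane $\nabla f_j^\perp$. Minimality, the bound $|D^2F|\le Cr^{3/2}$ and Lemma \ref{lem:barrier} give, at $\zeta_j$,
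\[
0\ge\Delta_{\Sigma^{q_j}}f_j=\tr_{\nabla f_j^\perp}D^2f_j+O(\lambda_j^2)=\tr_{\nabla F^\perp}D^2F+O(\lambda_j/r_j)\ge c\,\frac{\lambda_j}{r_j^2}-C\,\frac{\lambda_j}{r_j}.
\]
This is false for large $j$.
\end{proof}

We can now read the excess at smaller scales from the profile. Given a linearization $(y,u)$ with profile $h$, put
\[
N(\theta)=\sum_{l=0}^2\theta^{l-3}|D^lh(y)| .
\]

\begin{Lem}\label{lem:excess}
Let $(y,u)$ be a linearization along $q_j$, let $0<\theta\le1/20$, and let $\cA_j'=(A_j',q_j,\theta\rho_j)$ be children of $\cA_j$.
\begin{enumerate}
\item[(i)] We have $\liminf_j\lambda_j^{-1}E(\cA_j')\ge cN(\theta)$.
\item[(ii)] Along some subsequence of points $q_j'\in A_j'$ there is a linearization $(y',u')$, with profile $h'$, such that
\[
\limsup_j\lambda_j^{-1}E(\cA_j')\le C\theta^{-3}\sup_{B_{2\theta}(y)}(|h|+|h'|)+C\theta^{1/4}.
\]
\end{enumerate}
\end{Lem}
\begin{proof}
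By \eqref{eq:charts} and homogeneity, in the chart of $\cA_j$,
\begin{equation}\label{eq:child}
E(\cA_j')=\sqrt{\theta\rho_j}+\theta^{-7/2}\min_G\sup|G|+o(\lambda_j).
\end{equation}
Here $G$ ranges over the isometric copies of the barriers whose spine passes within $\theta$ of $q_j$. The supremum is over the leaves of $\cA_j'$ in an ellipsoid lying between $B_{\theta/2}(y)$ and $B_{2\theta}(y)$.

(i) Suppose $E(\cA_j')\le\Lambda\lambda_j$ along a subsequence, and let $G_j$ attain the minimum in \eqref{eq:child}. A subsequential limit of $G_j$ vanishes on $\cQ\cap B_{\theta/2}(y)$, so it equals $\pm F$. Therefore $G_j=\pm F\circ e^{-X_j}$, where $X_j\to0$ lies in a fixed complement of the space of Killing fields tangent to $\cQ$. On this complement, $X$ is determined by $\langle X,\nu\rangle$ on any open piece of $\reg\cQ$. On $\Sigma^{q_j}\cap B_{\theta/2}(y)$, both $F$ and $G_j$ are $O(\lambda_j)$, and
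\[
\pm G_j-F=-\langle\nabla F,X_j\rangle+o(|X_j|).
\]
It follows that $X_j=O(\lambda_j)$, and we may assume $X_j/\lambda_j\to X$. By Lemma \ref{lem:nc},
\[
r^{5/2}|u-\langle X,\nu\rangle|\le\Lambda\theta^{7/2}\quad\text{on }\reg\cQ\cap B_{\theta/2}(y).
\]
Averaging over $\cL$ gives $|h|\le\Lambda\theta^{7/2}r^{-1/2}$ on $B_{\theta/2}(y)$. Interior estimates for the harmonic function $h$ yield $N(\theta)\le C\Lambda$.

(ii) Take $X$ from Lemma \ref{lem:linear}(ii) at $y$, and use $G_j=F\circ e^{-\lambda_jX}$ in \eqref{eq:child}. Choose $q_j'\in A_j'$ and $z_j\in\Sigma^{q_j'}$ at which the supremum is attained up to $o(\lambda_j)$. Pass to a subsequence that realizes the $\limsup$, has a linearization $(y',u')$ along $q_j'$, and has $z_j\to z\in\bar B_{2\theta}(y)$. By Lemma \ref{lem:nc}, the $\limsup$ is at most
\[
\theta^{1/2}+\theta^{-7/2}\,r^{5/2}|u'-\langle X,\nu\rangle|(z).
\]
Since $u$ and $u'$ are ordered, Lemma \ref{lem:linear} gives
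\[
|u'-\langle X,\nu\rangle|\le Cr^{-2}|h'-h|+r^{-2}|h|+C\theta^{5/4}
\]
in $\bar B_{2\theta}(y)$. As $r\le2\theta$ there, (ii) follows.
\end{proof}

\subsection{The excess of one leaf does not grow}

Write $E(q,\rho)$ for the excess of the one-point cell $(\{q\},q,\rho)$. It is essential below that $C_0$ does not depend on $\theta$.

\begin{Lem}\label{lem:nogrowth}
There are $C_0,\theta_0>0$, depending only on $n$, such that every blow-up sequence of one-point cells $(\{q_j\},q_j,\rho_j)$ satisfies
\[
\limsup_j\frac{E(q_j,\theta\rho_j)}{E(q_j,\rho_j)}\le C_0\qquad\text{for each }\theta\in(0,\theta_0).
\]
\end{Lem}
\begin{proof}
Let $C_0>1$, and suppose that the ratio exceeds $C_0$ along a subsequence. For fixed $j$ the numbers $a_i=E(q_j,\theta^i\rho_j)$ are positive and bounded, so $a_{i+1}>C_0a_i$ cannot hold for all $i$. After replacing $\rho_j$ by a suitable $\theta^i\rho_j$, we still have a blow-up sequence, and now
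\[
a_1>C_0a_0,\qquad a_2\le C_0a_1 .
\]
By \eqref{eq:ratio}, its limit is borderline. Linearize along $q_j$, with $\lambda_j=a_0$. By Lemma \ref{lem:excess}(ii), in which $h'=h$, and Taylor's formula, we may assume that $a_1/a_0\to\Lambda$ with
\[
C_0\le\Lambda\le C(N(\theta)+1).
\]
By Lemma \ref{lem:excess}(i), $cN(\theta^2)\le C_0\Lambda$. The definition of $N$ gives $N(\theta)\le\theta N(\theta^2)$. Hence
\[
\Lambda\le C_1(1+\theta C_0\Lambda)
\]
for some $C_1=C_1(n)\ge1$. Take $C_0=3C_1$ and $\theta_0=1/(20C_0C_1)$. Then $\Lambda\le2C_1<C_0$, a contradiction.
\end{proof}

\begin{Cor}\label{cor:vanish}
For every linearization $(y,u)$ of a blow-up sequence, the profile $h$ vanishes at $y$ together with its first and second derivatives.
\end{Cor}
\begin{proof}
Lemma \ref{lem:excess}(ii) gives $E(q_j,\rho_j/20)\le C\lambda_j$ for large $j$. By Lemma \ref{lem:nogrowth}, $\limsup_j\lambda_j^{-1}E(q_j,\theta\rho_j/20)\le CC_0$ for every $\theta<\theta_0$. By Lemma \ref{lem:excess}(i), $N(\theta)$ stays bounded as $\theta\to0$.
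\end{proof}

\section{Proof of Theorem \ref{thm:family}}

\subsection{Separation of leaves}

Let $\cA=(A,p,\rho)$ be a cell and let $s\ne t$ lie in $\frT(A)$. In the chart $\Phi_{p,\rho}$, let $\delta_\cA(t,s)$ be the median of $\dist(\cdot,\Sigma_s)$ on $\Sigma_t\cap B_1$. That is, it is the least $\delta$ such that $\dist(\cdot,\Sigma_s)\le\delta$ on at least half of the area of $\Sigma_t\cap B_1$. Then $0<\delta_\cA\le2$. Using the median lets us ignore a neighborhood of the singular set. Define the \emph{weight}
\[
W(\cA)=\sup_{s\ne t\in\frT(A)}\frac{|s-t|}{\delta_\cA(t,s)},
\]
with $W(\cA)=0$ if $\cA$ has only one leaf.

\begin{Lem}\label{lem:weight}
\begin{enumerate}
\item[(i)] Every cell has $W(\cA)<\infty$.
\item[(ii)] If $\epsilon$ is small, depending on $n$, every $\epsilon$-cell has $\diam\frT(A)\le CW(\cA)E(\cA)$.
\item[(iii)] Let $\cA_j$ be a blow-up sequence with limit $\cC$, and let $\cA_j'$ be $\theta$-children. Then $W(\cA_j')\le C(\cC)\,\theta^{1+\alpha}W(\cA_j)$ for large $j$, with $\alpha$ as in Lemma \ref{lem:growth}.
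\end{enumerate}
\end{Lem}
\begin{proof}
(i) Every leaf of $\cA$ meets $B_{1/2}$ in the chart. By compactness there is $\sigma>0$ such that each has regularity scale at least $\sigma$ on more than half of its area in $B_1$. Now use \eqref{eq:ND}.

For (ii) and (iii) we consider a blow-up sequence with limit $\cC$, and fix a compact $K\subset\reg\cC\cap B_1$ carrying more than half of the area of $\cC\cap B_1$.

(ii) It suffices to show $\delta_\cA\le CE(\cA)$. Otherwise there is a blow-up sequence with $\delta_{\cA_j}(t_j,s_j)/E(\cA_j)\to\infty$. Then $E(\cA_j)\to0$, so $\cC$ is borderline. Near $K$ both leaves are graphs of height $O(\lambda_j)$ over one copy of $\cQ$. Hence $\delta_{\cA_j}(t_j,s_j)=O(\lambda_j)$, a contradiction.

(iii) Take any $s_j\ne t_j$ in $\frT(A_j')$. Both leaves converge to $\cC$, and the difference of their heights has a sign. Normalize it by its value $\kappa_j>0$ at a fixed regular point. By the Harnack inequality, it subconverges to a positive Jacobi field $u$ on $\reg\cC$. We may assume that the centers of the children converge to some $y\in\spine\cC$. Then
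\[
\limsup_j\kappa_j^{-1}\delta_{\cA_j}(t_j,s_j)\le\sup_Ku,\qquad
\liminf_j\kappa_j^{-1}\delta_{\cA_j'}(t_j,s_j)\ge\theta^{-1}\inf_{y+\theta K}u .
\]
By Lemma \ref{lem:growth}, $\delta_{\cA_j'}(t_j,s_j)\ge c(\cC)\theta^{-1-\alpha}\delta_{\cA_j}(t_j,s_j)$ for large $j$. Since the pairs were arbitrary, (iii) follows.
\end{proof}

\subsection{Subdivision}

For an $\epsilon$-cell $\cA=(A,p,\rho)$ put
\[
\Psi(\cA)=\rho^{\,n-10-\epsilon}\,W(\cA)E(\cA).
\]

\begin{Prop}\label{prop:step}
If $\epsilon$ is small, depending only on $n$, then every $\epsilon$-cell $\cA=(A,p,\rho)$ has finitely many children $\cA_i=(A_i,p_i,\rho_i)$ with
\[
A=\bigcup_iA_i,\qquad \rho_i\le\rho/2,\qquad \sum_i\Psi(\cA_i)\le\tfrac12\Psi(\cA).
\]
\end{Prop}
\begin{proof}
Otherwise there is a blow-up sequence of counterexamples $\cA_j$. Let $\cC$ be its limit and $k=\dim\spine\cC$. We have $W(\cA_j)>0$, since the children of a cell of weight zero have weight zero. Fix $\theta\le1/20$, to be chosen depending only on $\cC$.

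In the chart of $\cA_j$, choose a maximal $\theta/4$-separated subset $\{q_{j,1},\dots,q_{j,N}\}$ of $A_j$. By Lemma \ref{lem:cone}, $N\le C\theta^{-k}$ for large $j$, and we may assume that $N$ is independent of $j$. For large $j$, the children
\[
\cA_{j,i}=\big(A_j\cap\Phi_{q_{j,i},\theta\rho_j}^{-1}(B_{1/2}),\ q_{j,i},\ \theta\rho_j\big)
\]
cover $A_j$. By Lemma \ref{lem:weight}(iii) and $\theta^{-\epsilon_j}\to1$,
\begin{equation}\label{eq:sum}
\limsup_j\sum_i\frac{\Psi(\cA_{j,i})}{\Psi(\cA_j)}\le C(\cC)\,\theta^{\,n-9+\alpha}\sum_i\limsup_j\frac{E(\cA_{j,i})}{E(\cA_j)} .
\end{equation}

If $\cC$ is not borderline, \eqref{eq:ratio} bounds the right side by $C(\cC)\theta^{n-9+\alpha-k}$. The exponent is positive by Lemma \ref{lem:growth}(i).

If $\cC$ is borderline, then $n-9+\alpha=k$. Pass to a subsequence with linearizations $(y_i,u_i)$ along $q_{j,i}$ for all $i$, and let $h_i$ be the profiles. Apply Lemma \ref{lem:excess}(ii) to $\cA_{j,i}$. The resulting $(y',u')$ has $|y'-y_i|\le\theta/2$, and $h'(y')=0$ by Corollary \ref{cor:vanish}. Since $h'-h_i$ is harmonic and does not change sign, $|h'-h_i|\le C|h_i(y')|$ on $B_{3/4}$. Using Corollary \ref{cor:vanish} for $h_i$, we get
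\[
\limsup_j\frac{E(\cA_{j,i})}{E(\cA_j)}\le C\theta^{-3}\sup_{B_{2\theta}(y_i)}|h_i|+C\theta^{1/4}\le C|D^3h_i(y_i)|+C\theta^{1/4}.
\]
By Lemma \ref{lem:count}, the sum over $i$ is at most $C\theta^{1/4-k}$. So the right side of \eqref{eq:sum} is at most $C(\cC)\theta^{1/4}$.

In either case, a small $\theta$ makes the right side of \eqref{eq:sum} less than $1/2$. Then $\cA_j$ is not a counterexample for large $j$.
\end{proof}

\subsection{Conclusion}

Fix $\epsilon=\epsilon_n$ so that Proposition \ref{prop:step} and Lemma \ref{lem:weight}(ii) hold, and put $d=n-10-\epsilon_n$. Any sequence of blow-ups at a singular point subconverges to a nonflat minimizing cone. So each singular point satisfies condition (2) in the definition of a cell for some $\rho>0$. Hence the singular points in $B_1$ are covered by countably many $\epsilon$-cells, and it suffices to consider one of them, $\cA=(A,p,\rho)$.

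Apply Proposition \ref{prop:step} repeatedly. After $l$ steps, $A$ is covered by finitely many cells $\cA_i=(A_i,p_i,\rho_i)$ with $\rho_i\le2^{-l}\rho$ and $\sum_i\Psi(\cA_i)\le2^{-l}\Psi(\cA)$. Let $I_i$ be the smallest closed interval containing $\frT(A_i)$, and put $f_l=\sum_i\rho_i^d\,\mathbf 1_{I_i}$. By Lemma \ref{lem:weight},
\[
\int_\RR f_l\le C\sum_i\Psi(\cA_i)\le C2^{-l}\Psi(\cA)<\infty .
\]
Therefore $f_l(t)\to0$ for almost every $t$. For such $t\in I$, the cells that meet $\Sigma_t$ cover $A\cap\Sigma_t$ and satisfy $\sum\rho_i^d\to0$. If $n\le10$, then $d<0$ and each term is at least $1$, so $A\cap\Sigma_t=\emptyset$. If $n\ge11$, we obtain $\cH^d(A\cap\Sigma_t)=0$. This proves Theorem \ref{thm:family}. \qed

\section{Proof of Theorem \ref{thm:plateau} (Plateau problem)}\label{sec:plateau}

The constructions in this section are standard; compare \cite[Section 6]{CMS24}.

\subsection{Cutting and pasting}\label{sec:cut}

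Let $T_0$ be a compactly supported minimizer of multiplicity one. Each interior point of $\spt T_0$ has a ball in which $T_0$, and every minimizer $T$ close enough to $T_0$, is the boundary of a set $U$. These sets converge in $L^1$ as $T\to T_0$.

To see this, write each current locally as the boundary of an integer-valued function, whose superlevel sets are minimizing. For $T_0$ their boundaries are disjoint, by Corollary \ref{cor:smp} and multiplicity one, so only one of them enters a small ball. For $T$ the other boundaries converge to zero, so they leave a smaller ball.

Suppose that $T,T'$ are close to $T_0$, with local sets $U,U'$, and that $T'-T=\partial R$ for an integer-valued function $R$ that is small in $L^1$. Then $R=\mathbf 1_{U'}-\mathbf 1_U$ in these balls, and $R=0$ away from $\spt T_0$. Put $V=\{R=-1\}$. The currents
\[
\hat T=T-\partial\cur V,\qquad \hat T'=T'+\partial\cur V
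\]
are locally the boundaries of $U\cap U'$ and $U\cup U'$. Hence, in any metric,
\begin{equation}\label{eq:cut}
\MM(\hat T)+\MM(\hat T')\le\MM(T)+\MM(T').
\end{equation}
We will use the following consequence of Corollary \ref{cor:smp}.
\begin{itemize}
\item[$(*)$] If $\hat T'$ solves the same minimization problem as $T'$, and agrees with $T'$ on an open piece of each component of $\spt T'$, then $U\subset U'$ in each ball.
\end{itemize}
Indeed, $\spt\hat T'$ then contains $\spt T'$ and the masses are equal. So $\hat T'=T'$, and $V$ is null.

\subsection{Reduction to a unique minimizer}

By \cite[Theorem 1.2]{CMS24}, after an arbitrarily small perturbation of $\Gamma$, every minimizer is $\cur\Sigma$ for a smooth precompact oriented hypersurface with $\partial\Sigma=\Gamma$. That theorem also bounds the singular set, but we use only this statement about multiplicity. The closure of such a $\Sigma$ is smooth near $\Gamma$ by \cite{HS79}. Each component of $\Sigma$ has nonempty boundary, since $\RR^{n+1}$ contains no compact stationary hypersurface.

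Fix one minimizer $\cur\Sigma$ and remove a thin collar $Z$ of $\Gamma$, to get $T_0=\cur{\Sigma\setminus Z}$. If $T$ is a minimizer with $\partial T=\partial T_0$, then $T+\cur Z$ is a minimizer for $\Gamma$ containing $Z$. By analyticity it equals $\cur\Sigma$, so $T=T_0$. Thus we may assume that $\Gamma$ bounds a unique minimizer $T_0$, which has multiplicity one and is smooth near $\Gamma$.

\subsection{The family of minimizers}

Let $\nu$ be the unit normal of $T_0$, pointing out of the local sets. Put $\Gamma_t=\{z+t\nu(z):z\in\Gamma\}$, and let $\sM_t$ be the set of minimizers bounded by $\Gamma_t$. As $t\to0$, all elements of $\sM_t$ converge to $T_0$. By Allard's regularity theorems \cite{All72,All75}, near $\Gamma$ each $T\in\sM_t$ is the normal graph of a function $u$ over a fixed collar. Here $u=t$ on $\Gamma$, and $u\to0$ smoothly as $t\to0$. Together with Section \ref{sec:cut}, this shows that $T=\cur\Sigma$ with $\partial\Sigma=\Gamma_t$.

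\begin{Cla}
For small $0<t<t'$, any $T\in\sM_t$ and $T'\in\sM_{t'}$ have disjoint supports. Their graph functions satisfy $u'-u\ge c(t'-t)$ on a fixed collar, with $c>0$ independent of $t,t',T,T'$.
\end{Cla}
\begin{proof}
Up to the strip between $\Gamma_t$ and $\Gamma_{t'}$, the current $T'-T$ bounds a small compactly supported function $R$. Over the collar, $R$ is the signed indicator of the region between the graphs. Since $u'>u$ near $\Gamma$, the set $V=\{R=-1\}$ stays away from the strip, and Section \ref{sec:cut} applies. By \eqref{eq:cut}, $\hat T'\in\sM_{t'}$. It agrees with $T'$ near $\Gamma_{t'}$, so $(*)$ shows that the local sets are nested.

By Corollary \ref{cor:smp}, $\spt T\cap\spt T'$ is open and closed in $\spt T$. It misses $\Gamma_t$, so it is empty. Finally, $u'-u$ is a positive solution of a uniformly elliptic linear equation with bounded coefficients, and equals $t'-t$ on $\Gamma$. The usual Hopf barrier gives the lower bound on a smaller collar.
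\end{proof}

\subsection{Conclusion}\label{sec:conclude}

Let $I$ be the set of small $t>0$ for which some $T_t\in\sM_t$ violates \eqref{eq:goal}, and choose such a $T_t$ for each $t\in I$. Let $P$ be a thin closed tubular neighborhood of $\Gamma$ containing all the $\Gamma_t$. Cover $\sing T_0$ by finitely many of the balls from Section \ref{sec:cut}, disjoint from $P$. For small $t$ they also cover $\sing T_t$. We check \eqref{eq:ND} in each ball.

If it fails, there are points $p_j\in\spt T_{t_j}$, with regularity scale bounded below, such that
\[
\dist(p_j,\spt T_{s_j})=o(|s_j-t_j|).
\]
Pass to limits $T$, $T'$ and $p\in\reg T\cap\spt T'$. By Corollary \ref{cor:smp}, the sets $\spt T\setminus P$ and $\spt T'\setminus P$ share the component through $p$. Its regular part is connected, and contains a piece of the graph over the collar. There the two leaves are at least $c|s_j-t_j|$ apart. The Harnack inequality along a path from this piece to $p$ gives a contradiction.

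By Theorem \ref{thm:family}, $I$ is null. Take $\Gamma'=\Gamma_t$ for any small positive $t\notin I$. \qed

\section{Proof of Theorem \ref{thm:homology} (homology problem)}\label{sec:homology}

We may assume that $N$ is connected. Call $\cur\Lambda$ a \emph{sheet} of a minimizer if $\Lambda$ is a component of its regular part. By Theorem \ref{thm:smp} and the constancy theorem, a minimizer is a finite sum of positive multiples of its sheets, and these have disjoint supports. Each sheet is a cycle. It minimizes in its own homology class, since otherwise replacing it would lower the total mass.

Fix a minimizer in $\mathfrak a$, with sheets $S_1,\dots,S_Q$. Replace $g$ by $(1+f)g$, where $f\ge0$ is small, smooth, and vanishes exactly on $\bigcup_i\spt S_i$. The chosen current is still a minimizer, and now every minimizer in $\mathfrak a$ is supported in $\bigcup_i\spt S_i$.

\subsection{The perturbation}

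Near a regular point of each $S_i$ take Fermi coordinates $(x,s)$ on a small cylinder $\{|x|,|s|\le3\kappa\}$, with $\kappa<1$ and $\partial_s=\nu$ along $S_i$. We take the cylinders disjoint, each meeting $\bigcup_i\spt S_i$ only in $\{s=0\}$. Let $P$ be the union of the smaller cylinders $\{|x|,|s|\le2\kappa\}$. Choose a smooth $\xi\ge0$, supported in $P$, such that
\[
\xi=\chi(\kappa^2-|x|^2-s)\quad\text{for }|s|\le\kappa^2,
\]
where $\chi(\tau)=e^{-1/\tau}$ for $\tau>0$ and $\chi(\tau)=0$ otherwise. Put $g_t=(1+t\xi)^{2/n}g$, so that the $g_t$-mass is $\MM_t(T)=\int(1+t\xi)\,d\|T\|_g$.

\begin{Cla}
Let $T_j$ be sheets of $g_{t_j}$-minimizers in $\mathfrak a$, with $t_j\to0$. Along a subsequence, $T_j$ converges to some $\pm S_i$ and is homologous to it.
\end{Cla}
\begin{proof}
A subsequence converges to a nonzero cycle whose support is connected and lies in $\bigcup_i\spt S_i$. So the limit is $mS_i$ for some $i$ and some integer $m\ne0$. For large $j$ we have $T_j-mS_i=\partial R$, with $R$ integer-valued.

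Suppose $|m|\ge2$. Modulo $m$, the function $R$ is locally constant off $\spt T_j$ and jumps by one across $\reg T_j$. Since $\reg T_j$ is connected, $R$ has a single residue $e$ along its inner side, and a different residue along its outer side. Then $T_j=\partial\cur{\{R\equiv e\}}$. But a nonzero boundary does not minimize in its homology class.
\end{proof}

After reversing orientations where needed, the sheets of the $g_t$-minimizers in $\mathfrak a$ thus fall, for small $t$, into $Q$ classes. Those in the $i$-th class are homologous to $S_i$, and converge to $S_i$ as $t\to0$. Fix $i$ and call this class $\sM_t$. It suffices to show that for almost every small $t$, all elements of $\sM_t$ satisfy \eqref{eq:goal}. Each of them misses the other cylinders. In the $i$-th cylinder it is a graph $s=u(x)$, with $u\to0$ smoothly as $t\to0$.

\subsection{Disjointness and conclusion}

\begin{Cla}
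For small $0<t<t'$, any $T\in\sM_t$ and $T'\in\sM_{t'}$ have disjoint supports. Their graph functions satisfy $u'-u\ge c(t'-t)$ for $|x|\le5\kappa/2$, with $c>0$ independent of $t,t',T,T'$.
\end{Cla}
\begin{proof}
We use the notation of Section \ref{sec:cut}, with $T_0=S_i$. In the cylinder, $V=\{u'<s<u\}$. Let $Y$ be the upward $g$-unit normal field of the vertical translates of the graph of $u$. Near the two graphs, $Y\to\partial_s$ and $\Div Y\to0$ uniformly as $t'\to0$. Since $\chi=\tau^2\chi'$, for small $t'$ we have there
\[
\Div(\xi Y)=-\chi'\,Y(|x|^2+s)+\chi\Div Y\le-\tfrac12\chi' .
\]

By \eqref{eq:cut} and the minimality of $T$, we have $\MM_t(\hat T')\le\MM_t(T')$. Over $\{u>u'\}$ the field $Y$ is the normal of $\hat T'$, and elsewhere in the cylinder $\hat T'=T'$. The minimality of $T'$ and the divergence theorem therefore give
\[
0\le\MM_{t'}(\hat T')-\MM_{t'}(T')\le(t'-t)\Big(\int\xi\,d\|\hat T'\|-\int\xi\,d\|T'\|\Big)\le(t'-t)\int_V\Div(\xi Y)\le0 .
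\]
Equality holds throughout. So $\hat T'$ is $g_{t'}$-minimizing, and $V$ misses $\{\xi>0\}$. By $(*)$ the local sets are nested. In particular $v=u'-u\ge0$.

The graph of $u$ is $g_t$-minimal exactly when
\[
H_t[u]:=H[u]+\frac{t}{1+t\xi}\,\partial_\nu\xi=0,
\]
where $\nu$ is its upward $g$-unit normal and $H[u]=\Div\nu$. Writing $\nu'$ for the normal of the graph of $u'$, we get
\[
H_t[u']-H_t[u]=H_t[u']-H_{t'}[u']=\frac{(t'-t)(-\partial_{\nu'}\xi)}{(1+t\xi)(1+t'\xi)} .
\]
The right side is nonnegative, and is at least $c(t'-t)$ for $|x|\le\kappa/2$. The left side is $-\tilde Lv$, for a uniformly elliptic linear operator $\tilde L$ with bounded coefficients. Comparison with a bump function gives $v\ge c(t'-t)$ for $|x|\le\kappa/4$. The weak Harnack inequality extends this, with a smaller $c$, to $|x|\le5\kappa/2$.

Outside $P$ the two metrics agree. By Corollary \ref{cor:smp}, $\spt T\cap\spt T'$ is therefore open and closed in the connected set $\spt T$. It misses $P$, so it is empty.
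\end{proof}

Now repeat Section \ref{sec:conclude} with this $P$, and with the annulus $\{2\kappa<|x|<5\kappa/2\}$ in place of the collar. A limit of sheets has connected support, and removing the disc in which it meets $P$ leaves it connected. So \eqref{eq:ND} holds as before. By Theorem \ref{thm:family}, for almost every small $t$, every sheet of every $g_t$-minimizer in $\mathfrak a$ satisfies \eqref{eq:goal}. Take $g'=g_t$. \qed

\end{document}
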